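# LIPSCHITZ EQUISINGULARITY: POLAR INVARIANTS AND MULTIPLICITY OF HYPERSURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** — We show that the sum of the polar invariants of a complex analytic germ depends only on its outer bi-Lipschitz type. From dimension three on, it is, up to a factor, the only linear combination with this property. Applied to the horn neighbourhoods of a hypersurface, the same argument ties the multiplicity to the Euler characteristic of the Milnor fibre. Two cases of the metric form of Zariski's multiplicity question follow. In $\mathbb C^5$, ambient bi-Lipschitz homeomorphisms preserve the multiplicity of isolated singularities. In $\mathbb C^4$, the outer metric alone determines the multiplicity of every reduced hypersurface, and the sequence $\mu^*$ of an isolated singularity.

## 0. Introduction

Let $X$ and $X'$ be germs of complex analytic sets at the origin. We call them *outer equivalent* if there is a germ of homeomorphism $X\to X'$ that is bi-Lipschitz for the Euclidean distance. We call them *ambient equivalent* if they lie in the same $\mathbb C^N$ and this map is the restriction of a bi-Lipschitz germ of homeomorphism of $(\mathbb C^N,0)$.

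Zariski [Za] asked whether the embedded topological type of a reduced hypersurface of $\mathbb C^N$ determines its multiplicity. A counterexample with isolated singularities in $\mathbb C^4$ is announced in [Op]. The metric form of the question asks the same for ambient equivalence. The answer is positive for $N=3$ by [Fe-Sa], and for $N=4$ by Sampaio's recent theorem [Sa2].

Under outer equivalence, the multiplicity of a surface is invariant ([Ne-Pi] in the normal case, [Bo-Fe-Sa] in general). This fails for the three-dimensional cones of [Bi-Fe-Sa-Ve], which are not hypersurfaces. For hypersurfaces, the next cases are therefore $N=5$ for ambient equivalence and $N=4$ for outer equivalence.

We settle the first of these cases for isolated singularities, and the second completely:

- *Ambient equivalent isolated hypersurface singularities in $\mathbb C^5$ have the same multiplicity* (Theorem 5.2).
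- *Outer equivalent reduced hypersurfaces in $\mathbb C^4$ have the same multiplicity. If the singularities are isolated, they have the same sequence $\mu^*$* (Theorem 5.1).

We do not decide the question for $N\ge6$, nor for all non-isolated singularities in $\mathbb C^5$.

The method comes from Comte and Merle [Co-Me]. They study the *polar invariants* $\sigma_i(X)$, built from Euler characteristics of generic affine slices passing near the origin. They compute these invariants on the link when $X$ is a cone, and reach the general case by deforming $X$ onto its tangent cone.

A bi-Lipschitz map destroys affine slices, but it respects this deformation. We follow the same two steps, with the hard Lefschetz theorem in place of their kinematic formula. The outcome is that, in every dimension, the *total polar invariant*
$$\sigma(X)=\sigma_1(X)+\sigma_2(X)+\cdots$$
is invariant under outer equivalence (Theorem 2.5). For an isolated hypersurface singularity in $\mathbb C^N$, this says that $\mu^{(N-1)}-\mu^{(N-2)}+\cdots\pm\mu^{(1)}$ is invariant.

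We then apply the argument to the real subanalytic horns $\{|f|\le|x|^s\}$. In the two situations above, for equivalent hypersurfaces $X=V(f)$ and $X'=V(g)$ of multiplicities $m$ and $m'$, it gives (Theorem 4.3)
$$\chi(F_g)-\chi(F_f)=(m'-m)\,\bigl(N-\sigma(X)\bigr),$$
where $F_f$ and $F_g$ are the Milnor fibres. In $\mathbb C^4$ we use this formula to recover Milnor fibre data without an ambient map. In $\mathbb C^5$ its left side vanishes, and its last factor is positive for isolated singularities.

Several ingredients are borrowed. The specialization is Verdier's [Ve]. The passage to bi-Lipschitz maps of tangent cones is from [Sa1], and the counting of sheets is from [Fe-Sa]. The degree of a conical surface is read off from torsion as in [Bo-Fe-Sa]. Corollary 3.3 is a stabilized form of the homogeneous case of [Sa2]. Comparing horns through their homology is close in spirit to [Bo-He-Pe-Sa].

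**Contents.** Section 1 expresses the polar invariants and $\chi(F_f)$ through constructible functions on the tangent cone. Section 2 proves the invariance of $\sigma$, first for cones (2-a) and then in general (2-b). Section 3 treats homogeneous hypersurfaces. Section 4 compares two equations at all scales, and Section 5 deduces the two main theorems. The appendix determines all invariant linear combinations of the $\sigma_i$.

**Notation.** $B(x,r)$ is a closed ball and $C_0X$ is the tangent cone. We write $\chi$ for the Euler characteristic with compact supports. It agrees with the ordinary one on compact subanalytic sets and on complex constructible sets. A *cone* is a closed algebraic subset of $\mathbb C^N$ stable under $\mathbb C^*$. A *conical function* is a $\mathbb C^*$-invariant complex constructible function. The symbols $\lesssim$ and $\asymp$ denote comparison up to constant factors.

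## 1. Polar invariants and specialization on the tangent cone

For $1\le i\le N$, generic linear forms $\ell_1,\dots,\ell_i$ and $0<\varepsilon\ll r\ll1$, put
$$\sigma_i(X)=\chi\bigl(X\cap B(0,r)\cap\{\ell_1=\dots=\ell_{i-1}=0,\ \ell_i=\varepsilon\}\bigr).$$
These are the complex polar invariants of [Co-Me, §2-b]. They vanish for $i>\dim X$. If $X$ has pure dimension $n$, then $\sigma_n(X)$ is its multiplicity.

For an isolated hypersurface singularity, $\sigma_{N-j}=1-(-1)^j\mu^{(j)}$. Here $\mu^{(j)}$ is the Milnor number of a generic $j$-dimensional section, and $\mu^{(0)}=1$. Hence
$$N-\sigma(X)=\sum_{j=0}^{N-1}(-1)^j\mu^{(j)}.\tag{1.1}$$

For a conical function $\alpha$, let $\sigma_i(\alpha)$ be its Euler integral over a generic affine subspace of codimension $i$. Thus $\sigma_0(\alpha)=\alpha(0)$. Decomposing $\mathbb P^{N-1}$ along a generic flag gives
$$\sigma(\alpha):=\sum_{i\ge1}\sigma_i(\alpha)=\int_{\mathbb P^{N-1}}\alpha\,d\chi .$$

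For $v\ne0$ and $0<\varepsilon\ll\delta\ll1$, define
$$\mathrm{sp}_X(v)=\chi\bigl(X\cap B(\varepsilon v,\varepsilon\delta)\bigr).$$
If $X=V(f)$ is a reduced hypersurface and $s$ is rational, define also
$$\beta_s(v)=\chi\bigl(\{x\in B(v,\delta):|f(\varepsilon x)|\le\varepsilon^s\}\bigr).$$
Both functions are given the value $1$ at $v=0$.

We compute them on resolutions. A *model* is a proper holomorphic map $p$ from a manifold $Y$ to a neighbourhood of $0$, together with a simple normal crossing divisor $E=\bigcup E_j$, such that the maximal ideal at $0$ pulls back to $\mathcal O(-\sum a_jE_j)$. It induces a map $\kappa:Y\to\mathbb P^{N-1}$. Put $E_j^\circ=E_j\setminus\bigcup_{l\ne j}E_l$. For $a_j>0$, the divisor $E_j$ is compact, and
$$e_j(v)=a_j\,\chi\bigl(E_j^\circ\cap\kappa^{-1}[v]\bigr)$$
defines a conical function with $\sigma(e_j)=a_j\chi(E_j^\circ)$. Sums involving the $e_j$ run over the indices with $a_j>0$.

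**Lemma 1.1.** — *Let $v\neq0$.*

(i) *If $\alpha=p_*1_{Y\setminus E}$, then $\int_{B(\varepsilon v,\varepsilon\delta)}\alpha\,d\chi=\sum_je_j(v)$.*

(ii) *Suppose that $p$ is an isomorphism over the complement of $X=V(f)$, and that the divisor $\sum N_jE_j$ of $f\circ p$ has support $E$. If $s$ differs from all the ratios $N_j/a_j$, then*
$$1-\beta_s(v)=\sum_{N_j<sa_j}e_j(v).$$

**Proof.** We adapt A'Campo's computation [A'C]. Let $u$ be a holomorphic function and $\gamma$ a subanalytically constructible function. At a point $z$ with $u(z)=0$, put
$$\psi_u\gamma(z)=\int_{B(z,\delta)\cap\{u=\varepsilon\}}\gamma\,d\chi .$$
This is the stalk Euler characteristic of the specialization along the half-line $u>0$. It is therefore independent of coordinates and commutes with proper direct images ([Ka-Sc], Chapters 8 and 9).

Let $\widetilde Y$ be the $\mathbb C^*$-bundle of pairs $(y,x)$ with $x\ne0$ and $[x]=\kappa(y)$. Define $u$ on $\widetilde Y$ by $p(y)=ux$. The map $(y,x)\mapsto(x,u)$ is proper over a neighbourhood of $(v,0)$. Its fibre over that point is $p^{-1}(0)\cap\kappa^{-1}[v]$, and $u$ vanishes to order $a_j$ along the inverse image of $E_j$.

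It suffices to compute $\psi_u$ along this fibre. In (i) we apply it to the indicator function of the complement of $E$, and in (ii) to that of $\{|f\circ p|>|u|^s\}$.

Suppose first that the point lies on $E_j$ only. Locally, $\{u=\varepsilon\}$ consists of $a_j$ closed balls. The inequality in (ii) holds on all of them if $N_j<sa_j$, and on none of them otherwise.

Suppose now that the point lies on the $E_j$, $j\in I$, with $|I|\ge2$. Choose coordinates in which $u=\prod_{j\in I}z_j^{a_j}$. In (ii), if the vectors $(a_j)$ and $(N_j)$ are independent, we can also make $f\circ p$ a monomial. If they are proportional, the inequality holds everywhere or nowhere off $E$. In each case a circle in the torus $(S^1)^I$ acts without fixed points on the set considered, so its Euler characteristic is $0$.

Integrating over the fibre gives both formulas. □

The next statement is a complex form of [Co-Me, Lemmas 3.2 and 3.3].

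**Proposition 1.2.** — *The function $\mathrm{sp}_X$ is conical and supported in $C_0X$, and $\sigma_i(\mathrm{sp}_X)=\sigma_i(X)$ for $i\ge1$.*

**Proof.** The assertion on the support is clear. By resolution of singularities and induction on dimension, $1_X$ is, off the origin, an integral combination of functions $\alpha=p_*1_{Y\setminus E}$. Lemma 1.1(i) then shows that $\mathrm{sp}_X$ is conical.

Fix one such $\alpha$. Put $L=\{\ell_1=\dots=\ell_{i-1}=0\}$ and $H=L\cap\{\ell_i=0\}$. By Bertini's theorem, $\kappa^{-1}(\mathbb PL)$ is smooth near $p^{-1}(0)$. On it, $E$ and $\kappa^{-1}(\mathbb PH)$ have normal crossings, and $\ell_i\circ p$ has divisor $\sum a_jE_j+\kappa^{-1}(\mathbb PH)$. The preceding computation with $u=\ell_i\circ p$ gives
$$\int_{B(0,r)\cap L\cap\{\ell_i=\varepsilon\}}\alpha\,d\chi=\sum_ja_j\,\chi\bigl(E_j^\circ\cap\kappa^{-1}(\mathbb PL\setminus\mathbb PH)\bigr)=\sum_j\sigma_i(e_j).$$
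The result follows by linearity. □

Let $X=V(f)$ have multiplicity $m$, and take a model as in Lemma 1.1(ii). Put
$$w_f(k)=\sum_{N_j=ka_j}a_j\,\chi(E_j^\circ).$$
Since $N_j\ge ma_j$, we have $w_f(k)=0$ for $k<m$.

**Proposition 1.3.** — *If $s>m$ is not one of the ratios $N_j/a_j$, then $\beta_s$ is conical and supported in $C_0X$. Moreover*
$$\sum_{k<s}w_f(k)=N-\sigma(\beta_s),\qquad \sum_kw_f(k)=N-\sigma(X),\qquad \sum_kk\,w_f(k)=\chi(F_f).$$

**Proof.** Near a point $v\notin C_0X$ we have $|f(\varepsilon x)|\asymp\varepsilon^m$, so $\beta_s(v)=0$. Conicity and the first equality follow from Lemma 1.1(ii). The second equality follows from Lemma 1.1(i) and Proposition 1.2, because $p_*1_{Y\setminus E}=1-1_X$. The third is A'Campo's formula $\chi(F_f)=\sum_{a_j>0}N_j\chi(E_j^\circ)$. □

## 2. The total polar invariant

### 2-a. The conical case

In this subsection, $h:C\to C'$ is a homeomorphism between cones, with $h(0)=0$. The conical functions $\alpha$ and $\alpha'$ are supported in $C$ and $C'$, and satisfy $\alpha'\circ h=\alpha$.

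Every conical function can be written uniquely as a finite sum $\sum c_S1_S$ over distinct irreducible cones $S$, with $c_S\neq0$.

**Lemma 2.1** (compare [Ga-Li]). — *If $\alpha=\sum c_S1_S$, then each $h(S)$ is an irreducible cone, and $\alpha'=\sum c_S1_{h(S)}$.*

**Proof.** Let $A$ and $A'$ be the closures of $\{\alpha\ne0\}$ and $\{\alpha'\ne0\}$. These are cones with $h(A)=A'$, so they have the same dimension $n$. The case $n=0$ is clear.

Let $S$ be an $n$-dimensional component of $A$. The set $S\cap A_{\rm reg}$ is a connected $2n$-manifold. Removing $h^{-1}(\operatorname{Sing}A')$, which is closed of topological dimension at most $2n-2$, leaves it connected and dense in $S$. Hence $h(S)$ lies in a single $n$-dimensional component $S'$ of $A'$. By symmetry, $h(S)=S'$.

The generic value $c_S$ of $\alpha$ on $S$ is then the generic value of $\alpha'$ on $S'$. Subtract $c_S1_S$ and $c_S1_{S'}$ for all such $S$, and argue by induction on $n$. □

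**Theorem 2.2.** — *We have $\sigma(\alpha)=\sigma(\alpha')$.*

**Proof.** Let $S$ be an irreducible cone of dimension $n\ge1$. Let $IC_S$ be its rational intersection complex, normalized to be $\mathbb Q$ in degree $0$ on $S_{\rm reg}$. Let $\iota_S$ be the stalk Euler characteristic of $IC_S$. It is a conical function, generically equal to $1$ on $S$. Since $S\setminus\{0\}$ is a $\mathbb C^*$-bundle over $\mathbb PS$,
$$\sigma(\iota_S)=\sum_k(-1)^k\dim IH^k(\mathbb PS).$$

Let $P^k$, for $0\le k\le n-1$, be the primitive part of $IH^k(\mathbb PS)$. By the hard Lefschetz theorem [Be-Be-De], each $P^k$ occurs $n-k$ times in $IH^*(\mathbb PS)$, in degrees of the same parity as $k$. By the same theorem and the Gysin sequence, for $k\le n-1$,
$$P^k\simeq IH^k(S\setminus\{0\})=\mathcal H^k(IC_S)_0 .$$
Therefore
$$\sigma(\iota_S)=\sum_{k=0}^{n-1}(-1)^k(n-k)\dim\mathcal H^k(IC_S)_0.\tag{2.1}$$

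The complex $IC_S$ is a topological invariant [Go-MacPh]. For the cones $S$ of Lemma 2.1, we thus have $\iota_{h(S)}\circ h=\iota_S$, and (2.1) gives $\sigma(\iota_S)=\sigma(\iota_{h(S)})$.

Subtract $c_S\iota_S$ from $\alpha$ and $c_S\iota_{h(S)}$ from $\alpha'$, for all $S$ of maximal dimension. This lowers the dimension of the supports. We conclude by induction, since functions supported at the origin have $\sigma=0$. □

Call a cone *elementary* if, in suitable linear coordinates, it is $S_1\times\mathbb C^k$ with $\dim S_1\le2$.

**Lemma 2.3.** — *Let $S$ and $S'$ be irreducible elementary cones, homeomorphic by a map fixing $0$. Then $\sigma_i(1_S)=\sigma_i(1_{S'})$ for all $i$. In particular $\deg S=\deg S'$.*

**Proof.** Let $n$ be their dimension. If $n\le1$, both cones are linear. Otherwise write $S=S_1\times\mathbb C^{n-2}$ with $\dim S_1=2$.

The Gysin sequence contains
$$0\to\mathbb Z/(\deg S_1)\to H^2(S_1\setminus\{0\};\mathbb Z)\to H^1(\mathbb PS_1;\mathbb Z)\to0,$$
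and the last group is free. Thus $\sigma_n(1_S)=\deg S$ is the order of the torsion subgroup of
$$H^{2n-1}(S,S\setminus\{0\};\mathbb Z)\simeq H^2(S_1\setminus\{0\};\mathbb Z).$$

For $i\le n-2$, a generic affine section of codimension $i$ is an affine bundle over $S_1$, so $\sigma_i(1_S)=1$. The remaining number $\sigma_{n-1}(1_S)$ is determined by Theorem 2.2. □

### 2-b. The general case

Let $\varphi:X\to X'$ be an outer equivalence. Extend $\varphi$ and $\varphi^{-1}$ to $K$-Lipschitz maps $\Phi$ and $\Psi$ between the ambient spaces, with $K\ge1$. These extensions need not be injective.

Choose $\varepsilon_n\to0$ such that $\Phi_n(x)=\Phi(\varepsilon_nx)/\varepsilon_n$ and the analogous maps $\Psi_n$ converge locally uniformly. Every point of $C_0X$ is a limit of points of $X/\varepsilon_n$. Hence the limits restrict to mutually inverse bi-Lipschitz maps between the tangent cones [Sa1]. Denote the first by $\varphi_0:C_0X\to C_0X'$.

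**Proposition 2.4.** — *We have $\mathrm{sp}_{X'}\circ\varphi_0=\mathrm{sp}_X$.*

**Proof.** Fix $v\in C_0X\setminus\{0\}$. Put $X_n(\delta)=(X/\varepsilon_n)\cap B(v,\delta)$, and define $X'_n(\delta)$ similarly at $\varphi_0(v)$.

Apply Hardt's triviality theorem [Dr-Mi] to the map $(x,\varepsilon)\mapsto(|x-v|,\varepsilon)$ on $\{\varepsilon x\in X\}$. It shows that, for small $\delta_1<\delta_2$ and large $n$, the inclusion $X_n(\delta_1)\subset X_n(\delta_2)$ is a homotopy equivalence.

For large $n$, the composite
$$X_n(\delta)\xrightarrow{\ \Phi_n\ }X'_n(2K\delta)\xrightarrow{\ \Psi_n\ }X_n(4K^2\delta)$$
is such an inclusion. So each Betti number of the first set is at most the corresponding Betti number of the second. The reverse inequalities follow by symmetry. □

**Theorem 2.5.** — *Outer equivalent germs have the same total polar invariant $\sigma$. If their dimension is at most $2$, they have the same $\sigma_i$ for every $i$.*

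**Proof.** Combine Propositions 1.2 and 2.4 with Theorem 2.2. For the second assertion, use Lemmas 2.1 and 2.3. □

## 3. Homogeneous hypersurfaces

Let $f$ be a reduced homogeneous polynomial of degree $d$ on $\mathbb C^N$, and let $V=V(f)$. For $x\in V$, let $F_x$ be the Milnor fibre of $f$ at $x$, and put $\nu_f(x)=\chi(F_x)-1$. Extended by zero, $\nu_f$ is a conical function supported in $\operatorname{Sing}V$.

For $0\le a\le N-1$, let $A_a$ be a generic affine subspace of dimension $a$, and put
$$\gamma_a=(-1)^a\chi(A_a\setminus V).$$
Put also $\gamma_N=0$. We have $\gamma_0=1$. For $1\le a<N$, the number $\gamma_a$ is the degree of the gradient map of $f$ restricted to a generic $\mathbb C^{a+1}$ [Di-Pa, Theorem 1]. Hence all the $\gamma_a$ are nonnegative.

Finally let $u_a=\sum_{b<a}(-1)^b\gamma_b$. This is the Euler characteristic of $\mathbb P^{a-1}\setminus\mathbb PV$ for a generic $\mathbb P^{a-1}$.

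The following identities are a form of the Plücker formulas for Lê numbers [Ma].

**Lemma 3.1.** — *For $0\le a\le N$,*
$$\sigma_{N-a}(\nu_f)=d\,u_a+(-1)^a\gamma_a-1 .$$

**Proof.** For $a=0$ both sides vanish. For $a=N$, the fibre $F_0$ is a $d$-fold cover of $\mathbb P^{N-1}\setminus\mathbb PV$.

Suppose $0<a<N$. Since $\chi(A_a\cap V)=1-(-1)^a\gamma_a$, we must show that
$$\int_{A_a\cap V}\chi(F_x)\,d\chi=d\,u_a .$$
Take an embedded resolution of $\mathbb PV$ that is an isomorphism over its complement. Identify $A_a$ with $\mathbb P^a\setminus\{\ell=0\}$, and let $Y$ be the inverse image of $\mathbb P^a$.

By Bertini's theorem, $Y$ is smooth, and the divisor $\sum N_jD_j-dD_\infty$ of $f/\ell^d$ on $Y$ has simple normal crossing support $D$. For each component $D_j$, and for $D_\infty$, the logarithmic Gauss–Bonnet formula gives
$$\chi(D_j^\circ)=c_{a-1}\bigl(T_Y(-\log D)\bigr)\cdot D_j .$$
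The divisor is principal, so $\sum N_j\chi(D_j^\circ)=d\,\chi(D_\infty^\circ)=d\,u_a$. By A'Campo's formula at each point of $A_a\cap V$, the left side is the required integral. □

**Proposition 3.2.** — *Let $f$ and $g$ be reduced homogeneous polynomials on $\mathbb C^N$, of degrees $d$ and $e$, with zero sets $V$ and $V'$. Assume that $\sigma_i(\nu_f)=\sigma_i(\nu_g)$ for all $i\ge1$, and that one of the following holds:*

(a) *$\nu_f(0)=\nu_g(0)$;*

(b) *$N$ is even and $\sigma(1_V)=\sigma(1_{V'})$.*

*Then $d=e$, and $\sigma_i(1_V)=\sigma_i(1_{V'})$ for all $i$.*

**Proof.** Lemma 3.1 gives
$$\sigma_{N-a}(\nu_f)-\sigma_{N-a+1}(\nu_f)=(-1)^{a-1}\bigl((d-1)\gamma_{a-1}-\gamma_a\bigr).$$
Let $\gamma'_a$ be the numbers attached to $g$, and put $\Delta_a=\gamma'_a-\gamma_a$. Then $\Delta_0=0$ and
$$\Delta_a=(e-1)\Delta_{a-1}+(e-d)\gamma_{a-1}$$
for $1\le a\le N-1$. In case (a), this also holds for $a=N$.

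Suppose $e>d$. Then $0<\Delta_1\le\Delta_2\le\cdots$ throughout this range. In case (a), this contradicts $\Delta_N=0$.

In case (b), the equality $\sigma(1_V)=N-u_N$ gives $\sum_{a=1}^{N-1}(-1)^a\Delta_a=0$. But $N$ is even, so this sum is at most $-\Delta_1<0$.

By symmetry $d=e$. The recursion then gives $\Delta_a=0$ for all $a$. □

**Corollary 3.3.** — *Let $f$ and $g$ be irreducible homogeneous polynomials on $\mathbb C^N$, each depending on at most four linear forms. If a homeomorphism $h$ of $\mathbb C^N$ fixes $0$ and maps $V(f)$ onto $V(g)$, then $\deg f=\deg g$.*

**Proof.** Both complements have first homology group $\mathbb Z$, so $h$ lifts to their infinite cyclic covers. The inverse image in this cover of a small ball around $x\in V(f)$ has the homotopy type of $F_x$. Comparing nested balls as in Proposition 2.4 gives $\nu_g\circ h=\nu_f$.

Each of $\nu_f$ and $\nu_g$ is pulled back linearly from a conical function on a space of dimension at most $4$, with support of dimension at most $2$. So all the cones in their decompositions are elementary. Lemmas 2.1 and 2.3 give $\sigma_i(\nu_f)=\sigma_i(\nu_g)$ for all $i$, and Proposition 3.2(a) applies. □

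## 4. Comparison of equations at all scales

Let $f$ be a nonzero holomorphic germ of order $m$. Let $T_j(p)$ be the homogeneous term of degree $j$ in its Taylor expansion at $p$, and put
$$J_f(p,\rho)=\max_{0\le j\le m}\rho^j\,\|T_j(p)\| .$$
Since $T_m(0)\ne0$, the terms of degree greater than $m$ are negligible. For small $p$ and $\rho$, and fixed $K$,
$$\max_{B(p,\rho)}|f|\asymp J_f(p,\rho)\asymp J_f(p,K\rho),\qquad J_f(p,\rho)\asymp\rho^m\ \text{ if }\rho\ge|p|.\tag{4.1}$$

If $(p_n,\rho_n)\to(0,0)$, a subsequence of
$$f_n(y)=f(p_n+\rho_ny)/J_f(p_n,\rho_n)$$
converges locally uniformly to a nonzero polynomial $P$. We call $P$ a *rescaled limit* of $f$.

**Lemma 4.1.** — *Let $f$ be reduced, let $X=V(f)$, and let $P=\prod P_i^{k_i}$ be a rescaled limit, factored into irreducible polynomials.*

(i) *If $\rho_n/|p_n|\to0$, then $P$ is invariant under translation along a complex line.*

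(ii) *After passing to a subsequence, every point $z$ of a dense open subset of $V(P_i)$ has arbitrarily small neighbourhoods $W$ with the following property. For large $n$, the set $V(f_n)\cap W$ has exactly $k_i$ connected components, and the distance from each of them to $z$ tends to $0$.*

(iii) *If $x\notin X$ is small and $p$ is a point of $X$ nearest to $x$, then $|f(x)|\asymp J_f(p,|x-p|)$.*

**Proof.** (i) We may assume $p_n/|p_n|\to v$. The normalized Taylor polynomial of degree at most $m$ is a bounded subanalytic function of $(p,\rho)$. By curve selection, there is a real analytic arc $(p(t),\rho(t))$ tending to $(0,0)$ along which $\rho/|p|\to0$, $p/|p|\to v$, and the same limit $P$ is obtained.

After reparametrization, $J(t)=J_f(p(t),\rho(t))$ is analytic. The function $G(t,y)=f(p(t)+\rho(t)y)/J(t)$ then extends analytically to $t=0$, with $G(0,\cdot)=P$. Differentiating in $t$ gives
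$$\frac{t\,(p'+\rho'y)}{|p|}\cdot\nabla_yG=\frac{\rho}{|p|}\Bigl(t\,\partial_tG+\frac{tJ'}{J}\,G\Bigr).$$
As $t\to0$, the right side tends to $0$. The left side tends to a positive multiple of $v\cdot\nabla P$. Hence $v\cdot\nabla P=0$.

(ii) Choose coordinates $(y',y_N)$ in which $f$ is regular of order $m$ in $y_N$ and $P$ is monic in $y_N$ up to a constant. The discriminant of the Weierstrass polynomial of $f$ is a nonzero germ. Pass to a subsequence along which it has a rescaled limit $R(y')$.

Take $z=(z',z_N)\in V(P_i)$ such that $R(z')\ne0$ and $V(P)$ is a smooth graph over $y'$ near $z$. For a suitable small polydisc $W$ and large $n$, the set $V(f_n)\cap W$ is an unramified cover of degree $k_i$ of the base polydisc. It therefore consists of $k_i$ disjoint graphs converging to $V(P)\cap W$.

(iii) The upper bound is (4.1). If the lower bound failed along a sequence $x_n\to0$, take a rescaled limit at the nearest points $p_n$, with $\rho_n=|x_n-p_n|$. It would vanish at a limit $y$ of the points $y_n=(x_n-p_n)/\rho_n$. But $f_n$ has no zero in the open unit ball around $y_n$. This contradicts Hurwitz's theorem. □

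For the rest of this section, $X=V(f)$ and $X'=V(g)$ are reduced hypersurfaces of $\mathbb C^N$, of multiplicities $m$ and $m'$. We put $c=m'-m$ and assume:

> **(H)** Either $N\le4$ and $\varphi:X\to X'$ is an outer equivalence, or $N=5$ and $\varphi$ is an ambient equivalence.

We keep the notation of 2-b. In the ambient case, $\Phi$ and $\Psi$ are the given homeomorphism and its inverse.

**Proposition 4.2.** — *For small $p\in X$ and small $\rho>0$,*
$$J_g(\varphi(p),\rho)\asymp(|p|+\rho)^c\,J_f(p,\rho).$$

**Proof.** For $\rho\ge|p|$, this follows from (4.1). For $\rho\le|p|$, consider $\log J_f(p,\rho)$ and $\log J_g(\varphi(p),\rho)$ as functions of $\log\rho$. They are piecewise affine, with bounded integer slopes and a bounded number of pieces.

If the estimate fails, there are points $p_n\to0$ and intervals in $(-\infty,\log|p_n|]$, of lengths tending to infinity, on which these two functions have constant slopes $j\ne j'$. Let $\log\rho_n$ be the midpoints of these intervals. Then $\rho_n/|p_n|\to0$.

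Take rescaled limits $P$ of $f$ at $(p_n,\rho_n)$ and $Q$ of $g$ at $(\varphi(p_n),\rho_n)$. On intervals of growing length, a single Taylor term dominates. Thus $P$ and $Q$ are homogeneous, of degrees $j$ and $j'$. By Lemma 4.1(i), each depends on at most $N-1$ linear forms.

The maps $y\mapsto(\Phi(p_n+\rho_ny)-\varphi(p_n))/\rho_n$, and the analogous maps built from $\Psi$, converge along a subsequence. By Hurwitz's theorem, the limits restrict to mutually inverse homeomorphisms between $V(P)$ and $V(Q)$, fixing $0$. When $N=5$, they are homeomorphisms of $\mathbb C^5$.

By Lemma 2.1, we can write $P=\prod P_i^{k_i}$ and $Q=\prod Q_i^{k'_i}$ so that $V(P_i)$ is mapped onto $V(Q_i)$. Then $\deg P_i=\deg Q_i$, by Lemma 2.3 if $N\le4$ and by Corollary 3.3 if $N=5$.

It remains to compare the exponents. Choose $z\in V(P_i)$ such that Lemma 4.1(ii) applies both at $z$ and at its image. Choose corresponding neighbourhoods $W$ and $W'$ such that the rescaled maps $\Psi$ send $W'$ into $W$ for large $n$.

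Take one point in each of the $k_i$ components of $V(f_n)\cap W$, all tending to $z$. Their images lie in $V(g_n)\cap W'$. They lie in distinct components of this set, since the inverse map sends a connected subset into a single component of $V(f_n)\cap W$. Hence $k_i\le k'_i$, and equality follows by symmetry.

Thus $j=\sum k_i\deg P_i=\sum k'_i\deg Q_i=j'$, a contradiction. □

Let $x$ be small, let $p\in X$ be a nearest point, and put $\rho=|x-p|$. Then $|p|+\rho\asymp|x|$. Moreover $\Phi(x)\in B(\varphi(p),K\rho)$, and the segment $[x,\Psi\Phi(x)]$ lies in $B(p,K^2\rho)$. By (4.1), Lemma 4.1(iii) and Proposition 4.2,
$$|g(\Phi(x))|\lesssim|x|^c\,|f(x)|,\qquad |f(z)|\lesssim|f(x)|\ \text{ for } z\in[x,\Psi\Phi(x)].\tag{4.2}$$
The symmetric estimates hold with $-c$ in place of $c$.

**Theorem 4.3.** — *Under* (H), *we have $w_g(k+c)=w_f(k)$ for every $k$. Consequently*
$$\chi(F_g)-\chi(F_f)=(m'-m)\,\bigl(N-\sigma(X)\bigr).$$

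**Proof.** Let $\beta'_s$ be the horn functions of $g$. Fix $v\in C_0X\setminus\{0\}$ and a rational $s>m$. Put
$$H_n(\delta,t)=\{x\in B(v,\delta):|f(\varepsilon_nx)|\le t\,\varepsilon_n^{s}\}.$$
Define $H'_n(\delta,t)$ in the same way from $g$, $\varphi_0(v)$ and $s+c$.

We first show that these sets stabilize. For fixed $s$ and $t$, the argument of Proposition 2.4 shows that $H_n(\delta_1,t)\subset H_n(\delta_2,t)$ is a homotopy equivalence when $\delta_1<\delta_2$ are small and $n$ is large.

Next apply Hardt's theorem to $x\mapsto|f(\varepsilon x)|$ on $B(v,\delta)$, with parameters $(\delta,\varepsilon)$. This function is a trivial fibration between finitely many exceptional values, which are subanalytic functions of $(\delta,\varepsilon)$. For fixed $\delta$, each of them is zero or asymptotic to a constant times $\varepsilon^q$. Only finitely many exponents $q$ occur as $\delta$ varies, because the globally subanalytic structure is polynomially bounded [Dr-Mi].

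If $s$ is not one of these exponents, then $H_n(\delta,t_1)\subset H_n(\delta,t_2)$ is a homotopy equivalence for fixed $0<t_1<t_2$ and large $n$. These sets then have Euler characteristic $\beta_s(v)$ when $\delta$ is small. The same statements hold for $H'_n$.

Now use (4.2). There is a constant $L$ such that, for small $\delta$ and large $n$, we have maps
$$H_n(\delta,1)\xrightarrow{\ \Phi_n\ }H'_n(L\delta,L)\xrightarrow{\ \Psi_n\ }H_n(L^2\delta,L^2).$$
For large $n$, every point of $B(v,\delta)$ is within $2\delta$ of $X/\varepsilon_n$. Hence, for $L$ large enough, the segments in (4.2) stay in the last set. The composite is therefore homotopic to the inclusion.

As in Proposition 2.4, the Betti numbers of $H_n$ and $H'_n$ agree. So
$$\beta'_{s+c}(\varphi_0(v))=\beta_s(v)\tag{4.3}$$
for all but finitely many rational $s>m$.

By Lemma 1.1(ii), both sides of (4.3) are constant in $s$ between consecutive ratios of the two models, those of $g$ being shifted by $-c$. Hence (4.3) holds for every $v$ whenever $s>m$ avoids this fixed finite set.

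Theorem 2.2 now gives $\sigma(\beta'_{s+c})=\sigma(\beta_s)$. The first equality of Proposition 1.3 yields $w_g(k+c)=w_f(k)$. The other two equalities give
$$\chi(F_g)=\sum_k(k+c)\,w_f(k)=\chi(F_f)+c\,\bigl(N-\sigma(X)\bigr).\qquad\square$$

## 5. Multiplicity in $\mathbb C^4$ and $\mathbb C^5$

**Theorem 5.1.** — *Let $X=V(f)$ and $X'=V(g)$ be outer equivalent reduced hypersurface germs in $\mathbb C^4$. Then $\sigma_i(X)=\sigma_i(X')$ for all $i$, and $\chi(F_f)=\chi(F_g)$. In particular, $X$ and $X'$ have the same multiplicity. If their singularities are isolated, they have the same sequence $\mu^*$.*

**Proof.** First let $h:V\to V'$ be a bi-Lipschitz homeomorphism, fixing $0$, between irreducible hypersurface cones $V=V(P)$ and $V'=V(Q)$ in $\mathbb C^4$.

Let $x\in V\setminus\{0\}$. By Euler's identity, the tangent cone of $V$ at $x$ is invariant under translation along $\mathbb Cx$. Its components are therefore elementary. The same is true for $V'$ at $h(x)$.

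By Proposition 1.2, the multiplicity of $(V,x)$ is $\sum c_S\deg S$. Here $S$ runs over these components, and $c_S$ is the generic value on $S$ of the specialization function. Proposition 2.4 and Lemmas 2.1 and 2.3 show that $(V,x)$ and $(V',h(x))$ have the same multiplicity. Theorem 4.3, applied to these two germs, then gives
$$\nu_Q(h(x))=\nu_P(x).$$

Replace $\nu_P(0)$ and $\nu_Q(0)$ by $0$; this does not change $\sigma_i$ for $i\ge1$. The resulting functions correspond under $h$ and have supports of dimension at most $2$. By Lemmas 2.1 and 2.3, $\sigma_i(\nu_P)=\sigma_i(\nu_Q)$ for $i\ge1$. Also $\sigma(1_V)=\sigma(1_{V'})$ by Theorem 2.2. Proposition 3.2(b) gives $\sigma_i(1_V)=\sigma_i(1_{V'})$ for all $i$.

Now consider $X$ and $X'$. By Proposition 2.4 and Lemma 2.1,
$$\mathrm{sp}_X=\sum c_S1_S,\qquad \mathrm{sp}_{X'}=\sum c_S1_{\varphi_0(S)} .$$
Each $S$ is either of dimension at most $2$ or an irreducible hypersurface cone. Lemma 2.3 and the case just treated show that $S$ and $\varphi_0(S)$ have the same polar invariants. Hence $\sigma_i(X)=\sigma_i(X')$ by Proposition 1.2.

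In particular $m=m'$, and Theorem 4.3 gives $\chi(F_f)=\chi(F_g)$. For isolated singularities, the $\sigma_i$ determine $\mu^{(1)},\mu^{(2)},\mu^{(3)}$, and $\chi(F_f)=1-\mu^{(4)}$. □

**Theorem 5.2.** — *Let $f,g:(\mathbb C^5,0)\to(\mathbb C,0)$ have isolated singularities. Let $\Phi$ be a bi-Lipschitz germ of homeomorphism of $(\mathbb C^5,0)$ that maps $V(f)$ onto $V(g)$. Then $f$ and $g$ have the same multiplicity, and $|g\circ\Phi|\asymp|f|$.*

**Proof.** The Milnor number is an invariant of the embedded topological type [Te], so $\chi(F_f)=\chi(F_g)$. Theorem 4.3 and (1.1) give
$$(m'-m)\,\bigl(1+(\mu^{(2)}-\mu^{(1)})+(\mu^{(4)}-\mu^{(3)})\bigr)=0,$$
where the $\mu^{(j)}$ are those of $f$.

Teissier's inequality $\mu^{(j+1)}\ge(m-1)\mu^{(j)}$ [Te] shows that the second factor is at least $1$ when $m\ge2$. It equals $1$ when $m=1$. Hence $m=m'$.

The last assertion follows from (4.2) and its symmetric form, with $c=0$. □

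**Remark 5.3.** By change of variables, the germs of Theorem 5.2 also have the same log canonical threshold.

The covering argument of Corollary 3.3, carried out in a Milnor ball, gives $\chi(F_f)=\chi(F_g)$ for any ambient equivalent irreducible germs. So the conclusion of Theorem 5.2 holds for every irreducible hypersurface $X\subset\mathbb C^5$ with $\sigma(X)\ne5$, whether or not its singularity is isolated.

## Appendix. Invariant linear combinations of the polar invariants

**Theorem A.1.** — *Let $n\ge3$. A linear combination $\sum_{i=1}^na_i\sigma_i$ is invariant under outer equivalence of germs of dimension at most $n$ if and only if $a_1=\dots=a_n$.*

**Proof.** The condition is sufficient by Theorem 2.5.

For necessity we use the construction of [Bi-Fe-Sa-Ve]. For coprime positive integers $a$ and $b$, let $C_{a,b}$ be the cone over $\mathbb P^1\times\mathbb P^1$ embedded by $\mathcal O(a,b)$. Its link is a simply connected spin $5$-manifold with $H_2=\mathbb Z$, hence is diffeomorphic to $S^2\times S^3$ [Sm]. A diffeomorphism of links extends radially to a bi-Lipschitz map. So all these cones are outer equivalent.

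The degree of $C_{a,b}$ is $2ab$, and a hyperplane section of its base has Euler characteristic $2(a+b-ab)$. This gives:

| $(a,b)$ | $\sigma_1$ | $\sigma_2$ | $\sigma_3$ |
|---|---|---|---|
| $(1,1)$ | $2$ | $0$ | $2$ |
| $(1,2)$ | $2$ | $-2$ | $4$ |
| $(2,3)$ | $6$ | $-14$ | $12$ |

The differences of these rows span the plane of vectors with sum zero.

For the product $C_{a,b}\times\mathbb C^k$, we have $\sigma_i=1$ for $i\le k$, and $\sigma_{k+i}=\sigma_i(C_{a,b})$ for $i\geq1$. Invariance therefore forces $a_{k+1}=a_{k+2}=a_{k+3}$ for $0\le k\le n-3$. □

**Remark A.2.** For an isolated singularity, $\sigma_1$ is the local Euler obstruction, whose bi-Lipschitz invariance is asked about in [Ar-Da-Si]. For isolated singularities, it is invariant for surfaces by Theorem 2.5 and for hypersurfaces of $\mathbb C^4$ by Theorem 5.1. The table shows that it is not invariant for threefolds in general.
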